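\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\def\P{\mathbb P}\def\Z{\mathbb Z}
\def\cA{\mathcal A}\def\cB{\mathcal B}\def\cC{\mathcal C}\def\cE{\mathcal E}
\def\cG{\mathcal G}\def\cK{\mathcal K}\def\cL{\mathcal L}\def\cN{\mathcal N}
\def\cO{\mathcal O}\def\cQ{\mathcal Q}\def\cR{\mathcal R}\def\cT{\mathcal T}
\def\cX{\mathcal X}\def\cZ{\mathcal Z}\def\tX{\widetilde X}
\def\Db{\mathcal D^b}\def\Dp{\mathcal D^{\mathrm{perf}}}
\def\rK{\mathrm K}\def\rG{\mathrm G}\def\op{\mathrm{op}}
\DeclareMathOperator{\RHom}{RHom}\DeclareMathOperator{\REnd}{REnd}
\DeclareMathOperator{\End}{End}\DeclareMathOperator{\Ext}{Ext}
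\DeclareMathOperator{\Ker}{Ker}\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Cone}{Cone}\DeclareMathOperator{\Fib}{Fib}
\DeclareMathOperator{\Cyl}{Cyl}\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Br}{Br}\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\HC}{HC}

\title{Derived categories of varieties with isolated quotient singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that for projective varieties with isolated quotient singularities, in any dimension, the K-theoretic obstruction to decomposing the derived category into derived categories of finite-dimensional algebras is, under natural hypotheses, the only stable obstruction.

We first attach a finite-dimensional algebra to the singular points of such a variety $X$. When $\cO_X$ is exceptional, we prove that $\rK_{-1}(X)=0$ if and only if $\Dp(X)$, enlarged by an exceptional collection, is glued from this algebra and the derived category of the canonical stack of $X$. When the stack has a full exceptional collection, we realize such an enlargement geometrically: the group $\rG_0(X)$ is torsion-free if and only if some tower of projective bundles over a blowup of $X$ at smooth points has a semiorthogonal decomposition into finite-dimensional algebras.

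The last result applies to all weighted projective spaces with pairwise coprime weights, and to all rational surfaces with quotient singularities and trivial Brauer group.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}

Let $X$ be a projective variety over an algebraically closed field $\Bbbk$ of characteristic zero. This paper is about semiorthogonal decompositions
\begin{equation}\label{eq:main}
\Db(X)=\langle\Db(A_1),\Db(A_2),\dots,\Db(A_l)\rangle
\end{equation}
in which the $A_i$ are finite-dimensional algebras. They take the place of full exceptional collections when $X$ is singular.

Karmazyn, Kuznetsov and Shinder \cite{KKS} observed that \eqref{eq:main} forces the Grothendieck group $\rG_0(X)$ of coherent sheaves to be torsion-free. For a rational surface with rational singularities this means $\Br(X)=0$, and for toric surfaces they proved the converse, with local algebras $A_i$. Kalck, Pavic and Shinder \cite{KPS} identified this Brauer group with $\rK_{-1}(X)$, and showed that $\rK_{-1}(X)$ is an obstruction for Gorenstein varieties of any dimension.

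Constructions in higher dimension are known for special singularities: for certain nodal varieties \cite{KS1}, for $\P(1,1,1,3)$ \cite{Ka2}, and for some cones, including $\P(1,\dots,1,m)$ \cite{KP}. The general methods of \cite{KKS,KS1,KP} start from an exceptional collection on a resolution which is \emph{adherent} to the exceptional locus. Such a collection has to be found in each case.

Our aim is to produce decompositions from the vanishing of the obstruction alone. We allow operations that do not affect this vanishing. By a {\sf stabilization} of $X$ we mean a tower of projective bundles $X'$ over the blowup of $X$ at finitely many smooth points. Thus $X'$ is birational to $X\times\P^s$, and $X'\to X$ is smooth over a neighborhood of the singular locus.

\begin{theorem}\label{thm:geometric}
Let $X$ be a projective variety with isolated quotient singularities whose canonical stack has a full exceptional collection. The following are equivalent:
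\begin{enumerate}
\item $\rG_0(X)$ is torsion-free;
\item $\rK_{-1}(X)=0$;
\item some stabilization of $X$ has a decomposition \eqref{eq:main}.
\end{enumerate}
\end{theorem}

There is no restriction on the dimension or on the local groups. The hypothesis on the stack holds for toric varieties and for rational surfaces. For instance, (3) holds for every $\P(w_0,\dots,w_n)$ with pairwise coprime weights. It also holds for rational surfaces with $\Br(X)=0$ and singular points of types $D$ and $E$, which admit no decomposition into local algebras \cite{KK}.

The theorem is deduced from a categorical statement that needs no exceptional collection on the stack. In particular, it covers all Fano varieties with isolated quotient singularities.

\begin{theorem}\label{thm:categorical}
Let $X$ be a projective variety with isolated quotient singularities and $H^{>0}(X,\cO_X)=0$, and let $\cX$ be its canonical stack. There is a finite-dimensional algebra $A$, depending only on the types of the singular points, such that $\rK_{-1}(X)=0$ if and only if some proper DG-category $\cA$ has two semiorthogonal decompositions
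\begin{equation}\label{eq:two}
\cA=\langle\Dp(X),E_1,\dots,E_N\rangle=\langle\Db(\cX),\Dp(A)\rangle
\end{equation}
with exceptional objects $E_i$.
\end{theorem}

\subsection{Local models and comparison}

The quotient $\Db(\cX)/\Dp(X)$ depends, up to direct summands, only on the singular points. As in \cite{KY}, it is described by a non-positively graded DG-algebra $\Gamma$. We present $\Dp(\Gamma)$ in a second way, as the quotient of a category $\cL$ with a full exceptional collection by a subcategory $\Dp(A)$ (Theorem~\ref{thm:local}). The essential input is that the radical of $H^0(\Gamma)$ is spanned by commutators. We then compare the two presentations by an analog of Schanuel's lemma (Proposition~\ref{prop:schanuel}). The vanishing of $\rK_{-1}(X)$ is what allows us to lift one presentation to the other.

\subsection{Projective bundles}

The objects $E_i$ in \eqref{eq:two} are glued to $\Dp(X)$ along complexes that need not be perfect. When $\cA$ has a silting object, these complexes can be replaced by perfect ones, and the whole gluing can be encoded in a single vector bundle. The projectivization of this bundle is the required stabilization. This part of the argument (Theorem~\ref{thm:realization}) works for arbitrary singularities.

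\subsection{What is not proved}

In contrast with \cite{KKS}, our algebras are neither local nor given by small explicit presentations, and the dimension of $X'$ is large. We do not decide whether a weighted projective space with pairwise coprime weights itself admits \eqref{eq:main}. Nor do we give a geometric form of Theorem~\ref{thm:categorical} outside the setting of Theorem~\ref{thm:geometric}.

\subsubsection*{Structure of the paper}

Section~\ref{sec:gluing} contains four lemmas on silting objects and gluing. In Section~\ref{sec:local} we construct $\cL$ and $A$. In Section~\ref{sec:comparison} we prove Theorem~\ref{thm:categorical}. In Section~\ref{sec:bundles} we construct the stabilization. In Section~\ref{sec:applications} we prove Theorem~\ref{thm:geometric} and give examples.

\subsubsection*{Notation and conventions}

The variety $X$ is irreducible of dimension $n\ge2$. Unless stated otherwise, a category is a small idempotent complete pretriangulated DG-category over $\Bbbk$, and tensor products of categories are taken in this sense. All functors are derived. We write $\Fib=\Cone[-1]$, and $\Db(A)$ for the bounded derived category of finite-dimensional $A$-modules.

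A complex is {\sf connective} if it has no cohomology in positive degrees, and {\sf coconnective} if it has none in negative degrees. An object $P$ is {\sf presilting} if $\REnd(P)$ is connective. It is {\sf silting} if it also generates the category as a thick subcategory, and {\sf tilting} if moreover $\REnd(P)$ is coconnective. An {\sf exceptional category} is a proper category with a full exceptional collection. For a projective bundle $\rho\colon\P(V)\to Z$ our convention is $\rho_*\cO(1)=V$.

\section{Silting objects and gluing}\label{sec:gluing}

In this section we collect the categorical tools. The main one is Lemma~\ref{lem:tilting}, which turns a silting object into a tilting object at the cost of adding an exceptional collection.

\subsection{Localizations}

A functor $\pi\colon\cT\to\cQ$ is a {\sf localization} if it identifies $\cQ$ with the idempotent completion of $\cT/\Ker\pi$. We use the following standard facts.
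\begin{itemize}
\item The essential image of $\pi$ is the triangulated subcategory of objects whose class lies in the image of $\rK_0(\cT)$ \cite{Th}.
\item For every category $\cB$, the functor $\cT\otimes\cB\to\cQ\otimes\cB$ is a localization with kernel $\Ker\pi\otimes\cB$ \cite{Dr}.
\item A localization gives a long exact sequence of K-groups \cite{Sch}.
\item For a connective DG-algebra $\Lambda$ one has $\rK_i(\Lambda)=\rK_i(H^0(\Lambda))$ for $i=0,1$.
\end{itemize}

The next lemma is a case of the silting reduction of Iyama and Yang \cite{IY}.

\begin{lemma}\label{lem:lift}
Let $\cT$ be proper, and let $\pi\colon\cT\to\cQ$ be a localization whose kernel is generated by a presilting object $P$. If $\pi(C)$ is presilting, there is $C'$ with $\pi(C')\cong\pi(C)$ such that $P\oplus C'$ is presilting and $\End(C')\to\End(\pi C')$ is surjective.
\end{lemma}

\begin{proof}
If the top degree $d$ of $\RHom(P,C)$ is positive, replace $C$ by the cone of a map $P^{\oplus a}[-d]\to C$ that is surjective on this cohomology group. This lowers $d$, so we can make $\RHom(P,C)$ connective. Dually, fibers of maps $C\to P^{\oplus b}[d]$ with $d\ge1$ make $\RHom(C,P)$ connective, and they preserve the first property. For the resulting object $C'$, the fiber of $\REnd(C')\to\REnd(\pi C')$ is $\RHom(P,C')\otimes_{\REnd(P)}\RHom(C',P)$, which is connective.
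\end{proof}

\subsection{Gluing}

A category $\langle\cA,\cB\rangle$ is determined by its components and its {\sf gluing bimodule} $\RHom(a,b)$, and every bimodule occurs \cite{Or1}. If the category is proper and its components have silting objects $P$ and $P'$, then $P\oplus P'[s]$ is silting for $s\gg0$. In particular, exceptional categories have silting objects. An exceptional subcategory $\cE$ of a proper category is admissible, so a decomposition $\langle\cB,\cE\rangle$ can be mutated to $\langle\cE,\cB'\rangle$ with $\cB'\simeq\cB$.

For a functor $\varphi\colon\cE\to\cB$, let $\Cyl(\varphi)$ be the category of triples $(e,b,\alpha\colon\varphi e\to b)$. The objects $(e,0)[-1]$ and $(0,b)$ give a decomposition $\langle\cE,\cB\rangle$ with gluing bimodule $\RHom(\varphi e,b)$. The objects $(0,b)$ and $(e,\varphi e)$ give a decomposition $\langle\cB,\cE\rangle$ with gluing bimodule $\RHom(b,\varphi e)$. Shifting $\varphi$ does not change $\Cyl(\varphi)$.

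\begin{lemma}\label{lem:bundle}
Up to shift, every perfect complex $F$ on a projective variety $Z$ is the pushforward of a nonzero vector bundle on $Z\times\P^d$ for some $d\ge1$.
\end{lemma}

\begin{proof}
Represent a shift of $F$ by a complex of vector bundles $F^0\to\dots\to F^d$ with $F^0\ne0$ and $d\ge1$. On $\P^d$ choose complexes $K_i\cong\Omega^i[i]$ and chain maps $K_i\to K_{i+1}$ representing multiplication by the hyperplane class. The total complex $V$ of
\[
F^0\boxtimes K_0\to F^1\boxtimes K_1\to\dots\to F^d\boxtimes K_d
\]
is an iterated extension of the bundles $F^i\boxtimes\Omega^i$ placed in degree zero, so it is a vector bundle. The maps $K_0\to K_i$ are isomorphisms on hypercohomology. Hence the natural map $F^\bullet\boxtimes K_0\to V$ becomes an isomorphism after pushforward to $Z$.
\end{proof}

The following is due to Orlov \cite{Or1}. We recall the proof because we need to know the orthogonal.

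\begin{lemma}\label{lem:orlov}
Every exceptional category $\cE$ is equivalent to the subcategory generated by a part of a full exceptional collection on a tower of projective bundles $Y$ over a point.
\end{lemma}

\begin{proof}
Write $\cE=\langle\cE_1,E\rangle$, with $\cE_1\subset\Dp(Y_1)$ by induction. The functor $\RHom(-,E)$ on $\cE_1$ is represented by some $F\in\cE_1$. Take the bundle $V$ on $Y_1\times\P^d$ given by Lemma~\ref{lem:bundle}, and set $Y=\P(V\oplus\cO_{\P^d}(-1))$. Then $\langle\cE_1,\cO_Y(1)\rangle\simeq\cE$. The projective bundle formula completes this collection to a full one.
\end{proof}

Such a tower has a full strong exceptional collection of line bundles. It is obtained from the projective bundle formula by twisting each successive bundle by a sufficiently ample line bundle.

\subsection{From silting to tilting}

\begin{lemma}\label{lem:tilting}
Let $\cA$ be a proper category with a silting object $P$. Let $\Phi\colon\cA\to\cE$ be a functor to an exceptional category such that the fiber of $\REnd(P)\to\REnd(\Phi P)$ is coconnective. Then $\cE$ embeds fully faithfully in an exceptional category $\cC$ such that the category $\cG=\langle\cC,\cA\rangle$ with gluing bimodule $\RHom_\cC(c,\Phi a)$ has a tilting object.
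\end{lemma}

\begin{proof}
Embed $\cE$ in $\Dp(Y)$ by Lemma~\ref{lem:orlov}, and let $T_Y$ be a tilting bundle. Shift $P$ so that $\RHom(T_Y,\Phi P)$ lies in degrees $[0,L]$ for some $L\ge1$. Then $\RHom(\Phi P,T_Y)$ lies in degrees $\ge-L$. Put
\[
\cC=\Dp(Y\times\P^L),\qquad T=T_Y\boxtimes(\cO\oplus\dots\oplus\cO(L)),
\]
and embed $\Dp(Y)$ in $\cC$ by $-\boxtimes\cO(2L+1)$. Let $M$ be the image of $\Phi P$. For $0\le i\le L$ the bundle $\cO(i-2L-1)$ has cohomology only in degree $L$. So both $\RHom(T,M)$ and $\RHom(M,T)$ are coconnective.

Identify $\cC$ with $\Db(\End T)$. The stupid truncation of a projective resolution gives a triangle $\Omega\to C\to M$, where $C$ is a bounded complex of projectives in degrees $\ge0$ and $\Omega$ is a module. The map $C\to M$ defines a map $C\to P$ in $\cG$. Let $Q$ be its fiber. Then $T\oplus Q$ generates $\cG$, and we check that it is tilting.

The complex $\RHom(T,Q)=\RHom(T,\Omega)$ lies in degree zero. The complex $\RHom(Q,T)=\RHom(C,T)$ is connective. It is also an extension of $\RHom(\Omega,T)$ and $\RHom(M,T)$, hence coconnective.

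Next, $\REnd(Q)$ is an extension of $\RHom(P[-1],Q)=\REnd(P)$ and $\RHom(C,\Omega)$, so it is connective. The right adjoint of $\cC\subset\cG$ gives a map $\REnd(Q)\to\REnd(\Omega)$. It has the same fiber as the composition
\[
\REnd(P)\to\REnd(M)\to\RHom(M,\Omega[1]).
\]
The fiber of the first map is coconnective by assumption. The fiber of the second is $\RHom(M,C)$, which is also coconnective. Since $\REnd(\Omega)$ is coconnective, so is $\REnd(Q)$.
\end{proof}

\section{Compactifications of DG-quivers}\label{sec:local}

The goal of this section is the local part of the construction. A {\sf DG-quiver} is a DG-category with finitely many objects (vertices) which, as a graded category, is free on finitely many arrows of degrees $\le0$. We also regard it as a DG-algebra.

\begin{definition}
A DG-quiver $B$ is {\sf compactifiable} if there is a localization $\lambda\colon\cL\to\Dp(B)$ such that $\cL$ is exceptional, $\Ker\lambda$ has a silting object, and the vertices of $B$ lie in the essential image of $\lambda$.
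\end{definition}

\begin{theorem}\label{thm:local}
Let $\Gamma$ be a DG-quiver with vertex set $I$. Assume that $H=H^0(\Gamma)$ is finite-dimensional and has a grading $H=\bigoplus_{i\ge0}H_i$ such that
\begin{equation}\label{eq:H}
H_0=\Bbbk^I,\qquad H\text{ is generated by }H_0\text{ and }H_1,\qquad H_{>0}\subset[H,H],
\end{equation}
where $[H,H]$ is the linear span of the commutators. Then $\Gamma$ is compactifiable, and one can choose $\lambda$ with $\Ker\lambda\simeq\Dp(A)$ for a finite-dimensional algebra $A$.
\end{theorem}

We build $\Gamma$ from the empty quiver by operations that preserve compactifiability. Arrows of negative degree can be added freely. The difficulty lies in the arrows of degree zero.

\subsection{Four operations}

The device behind the next lemma is to add an exceptional object and then kill another object. Related constructions appear in \cite{Ef,Or2}.

\begin{lemma}\label{lem:moves}
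The following operations on a DG-quiver $B$ preserve compactifiability.

\noindent$(a)$ Adding an isolated vertex.

\noindent$(b)$ Adding an arrow of negative degree, with any closed element as its differential.

\noindent$(c)$ Contracting an arrow $t\colon a\to b$ of degree zero with $a\ne b$, provided that $H^0B(a,b)=t\circ H^0B(a,a)$.

\noindent$(d)$ Adding the entries of a matrix $x\colon P_0\to Q_0$ of degree $0$, and of matrices $y_1,y_2$ of degree $-1$ with
\[
dy_1=xp-f_1,\qquad dy_2=qx-f_2.
\]
Here $p\colon P_1\to P_0$, $q\colon Q_0\to Q_1$, $f_1\colon P_1\to Q_0$ and $f_2\colon P_0\to Q_1$ are degree zero morphisms between direct sums of vertices of $B$, and we require
\begin{equation}\label{eq:span}
H^0B(Q_0,P_0)=p\circ H^0B(Q_0,P_1)+H^0B(Q_1,P_0)\circ q.
\end{equation}
\end{lemma}

\begin{proof}
Case $(a)$ is clear. In case $(c)$ the hypothesis implies that $\Cone(t)$ is presilting. Contracting $t$ amounts to taking the quotient by this object, so Lemma~\ref{lem:lift} applies.

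For the other cases we use the following claim. \emph{Let $f\colon F\to G$ be a closed morphism of twisted complexes over $B$ with $\RHom(G,F)$ connective. Then freely adjoining a null-homotopy of $f$ preserves compactifiability.}

To prove it, let $Y=\Fib(f)$ and lift $Y$ to $\widetilde Y\in\cL$. Let $\cL'=\langle E,\cL\rangle$ be obtained by freely adjoining an object $E$ with a morphism $E\to\widetilde Y$. Thus $E$ is exceptional and $\RHom(E,-)=\RHom(\widetilde Y,-)$ on $\cL$. The localization of $\cL'$ with kernel $\Ker\lambda$ is the category $\langle E,\Dp(B)\rangle$ obtained in the same way from $Y$. In it consider the cone $C$ of the composition $E\to Y\to F$. Killing $C$ freely adjoins to $\Dp(B)$ a section of $Y\to F$, that is, a null-homotopy of $f$. Moreover,
\[
\RHom(C,E[1])=\Bbbk,\qquad\RHom(C,F)=\RHom(G,F),
\]
so $C$ is presilting. By Lemma~\ref{lem:lift} the kernel of the composite localization of $\cL'$ has a silting object. This proves the claim.

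An arrow $a\to b$ of degree $-d\le-1$ is a null-homotopy of a morphism $a\to b[1-d]$. The complex $\RHom(b[1-d],a)=B(b,a)[d-1]$ is connective, which gives $(b)$.

For $(d)$, first use $(b)$ to add a matrix $h$ with $dh=qf_1-f_2p$. Up to signs, $(f_1,f_2,h)$ is a closed morphism from $F=\Cone(p)$ to $G=\Cone(q)$. The complex $\RHom(G,F)$ lies in degrees $\le1$, and its first cohomology vanishes by \eqref{eq:span}. A null-homotopy consists of $x,y_1,y_2$ and a matrix $z$ of degree $-2$ with $dz=\pm h\pm qy_1\pm y_2p$. The pair $(z,h)$ cancels, so the result is quasi-isomorphic to the DG-quiver described in $(d)$.
\end{proof}

\subsection{Configurations}

Let $H$ be a finite-dimensional graded algebra satisfying \eqref{eq:H}. We view it as a linear category with object set $I$ and morphism spaces $H(i,j)$.

A {\sf configuration} $D$ is a finite set of objects, each with a {\sf type} in $I$, together with subspaces $D(a,b)\subset H(i,j)$ for all objects $a,b$ of types $i,j$. We require that $1\in D(a,a)$ and that these subspaces are closed under composition. Several objects may have the same type.

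A configuration is {\sf constructible} if it is obtained from the empty one by the following steps.
\begin{itemize}
\item[(I)] Add an object with no morphisms except scalar endomorphisms.
\item[(II)] Let $x\colon P\to Q$ be a matrix over $H$ between direct sums of objects of $D$. Assume that $D(Q,P)$ is spanned by elements $y$ for which $xy\in D(Q,Q)$ or $yx\in D(P,P)$. Pass to the configuration generated by $D$ and the entries of $x$.
\end{itemize}

The next lemma is the place where commutators are used.

\begin{lemma}\label{lem:socle}
Let $Z=H_N$ be the top graded piece of $H$, with $N\ge1$. There is a constructible configuration $U$ with objects $t_i$ of type $i$, for $i\in I$, such that $Z(i,i)\subset U(t_i,t_i)$.
\end{lemma}

\begin{proof}
By \eqref{eq:H} and the identity $[uv,w]=[u,vw]+[v,wu]$ we have
\begin{equation}\label{eq:comm}
Z=[H_0,H_N]+[H_1,H_{N-1}].
\end{equation}
If $N=1$ this gives $Z(i,i)=0$, and there is nothing to prove. Let $N\ge2$.

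We consider pairs $\varepsilon=(a_\varepsilon,b_\varepsilon)$, with $b_\varepsilon\colon i_\varepsilon\to j_\varepsilon$ and $a_\varepsilon\colon j_\varepsilon\to i_\varepsilon$, of two kinds. In pairs of the first kind, $b_\varepsilon$ and $a_\varepsilon$ run through bases of $H_1(i,j)$ and $H_{N-1}(j,i)$. In pairs of the second kind, $b_\varepsilon=1$ and $a_\varepsilon$ runs through a basis of $Z(i,i)$.

Take objects $s_i,t_i$ of type $i$ and objects $u_\varepsilon$ of type $j_\varepsilon$. Let $D$ be generated by the following morphisms:
\begin{enumerate}
\item $\beta_\varepsilon=b_\varepsilon\colon s_{i_\varepsilon}\to u_\varepsilon$ and $\iota_\varepsilon=1\colon t_{j_\varepsilon}\to u_\varepsilon$;
\item all elements of $H_{\ge N-1}$, as morphisms $t_j\to s_i$, and as morphisms $u_{\varepsilon'}\to u_\varepsilon$ with $\varepsilon'$ of the first kind and $\varepsilon$ of the second;
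\item all elements of $Z$, as morphisms $s_i\to t_j$, and as morphisms $u_{\varepsilon'}\to u_\varepsilon$ with $\varepsilon'\ne\varepsilon$.
\end{enumerate}
The morphisms (1) and (2) form no oriented cycles, so they can be added one at a time by (II). So can the morphisms (3), because every morphism in the opposite direction lies in $H_{>0}$, which annihilates $Z$. Thus $D$ is constructible.

Put $P=\bigoplus u_\varepsilon$ and $Q=\bigoplus(s_i\oplus t_i)$. Let $x\colon P\to Q$ have the entries
\[
a_\varepsilon\colon u_\varepsilon\to s_{i_\varepsilon},\qquad b_\varepsilon a_\varepsilon\colon u_\varepsilon\to t_{j_\varepsilon}.
\]
We check the hypothesis of (II). All entries of $x$ lie in $H_{>0}$. Those that end at some $t_j$, or start at some $u_\varepsilon$ of the second kind, lie in $Z$. Hence every composition of $x$ with a generator (2) or (3) is zero. A path $y$ from $Q$ to $P$ that involves such a generator begins or ends with one, so $yx=0$ or $xy=0$.

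It remains to treat the span $W$ of the $\beta_\varepsilon$ and $\iota_\varepsilon$. Put $Z^\circ=\bigoplus_iZ(i,i)$. Taking the diagonal entries of $xy$ gives a map
\[
\theta\colon W\to Z^\circ\oplus Z^\circ,\qquad
\theta(\beta_\varepsilon)=(a_\varepsilon b_\varepsilon,0),\qquad
\theta(\iota_\varepsilon)=(0,b_\varepsilon a_\varepsilon).
\]
The other entries of $xy$ are among the morphisms (2) and (3). So $xy\in D(Q,Q)$ for $y\in\Ker\theta$.

Now let $y=\beta_\varepsilon-\iota_\varepsilon$. The entry $u_{\varepsilon'}\to u_\varepsilon$ of $yx$ is
\[
\delta_{i_\varepsilon,i_{\varepsilon'}}\,b_\varepsilon a_{\varepsilon'}-\delta_{j_\varepsilon,j_{\varepsilon'}}\,b_{\varepsilon'}a_{\varepsilon'}.
\]
It vanishes for $\varepsilon'=\varepsilon$, and otherwise it is among the morphisms (2) and (3). So $yx\in D(P,P)$.

Finally, the elements $\theta(\beta_\varepsilon-\iota_\varepsilon)$ span $Z^\circ\oplus Z^\circ$. Indeed, pairs of the second kind give the antidiagonal. Modulo the antidiagonal, pairs of the first kind give the commutators $a_\varepsilon b_\varepsilon-b_\varepsilon a_\varepsilon$, which span $Z^\circ$ by \eqref{eq:comm}. Therefore $W$ is spanned by $\Ker\theta$ and the elements $\beta_\varepsilon-\iota_\varepsilon$, and (II) applies. In the resulting configuration $U$, the products $x\iota_\varepsilon$ for pairs of the second kind provide $Z(i,i)$ at $t_i$.
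\end{proof}

\begin{proposition}\label{prop:config}
Some constructible configuration $D$ has objects $o_i$ of type $i$, for $i\in I$, with $D(o_i,o_j)=H(i,j)$ for all $i,j$.
\end{proposition}

\begin{proof}
We use induction on the top degree $N$. The case $N=0$ is trivial. The algebra $H/Z$ satisfies \eqref{eq:H}, so it has a construction $\bar D_0\subset\dots\subset\bar D_l$ with the required end result. We may assume that all objects are added first, forming a set $O$, and that the later steps are of type (II).

Add the objects of $O$ to the configuration $U$ of Lemma~\ref{lem:socle}. For each $o\in O$ of type $i$ add the morphism $1\colon o\to t_i$. This is allowed because there are no morphisms in the opposite direction. Then add, one at a time, elements $z$ of $Z$ as morphisms $t_i\to o$, for all $i$ and $o$, until they span. This is allowed because $yz\in Z(i,i)$ for every $y\colon o\to t_i$.

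In the resulting configuration $D_0$, all morphisms from $U$ to $O$ lie in $Z$, and the full subcategory on $O$ is the preimage of $\bar D_0$. Now lift to $H$ the matrices used to construct $\bar D_1,\dots,\bar D_l$ and add them in turn. A path between objects of $O$ that passes through $U$ lies in $Z$. So at each stage the full subcategory on $O$ is the preimage of $\bar D_k$. In particular, the hypothesis of (II) is inherited from $H/Z$, and the last configuration is as required.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:local}}

Say that a configuration $D$ is {\sf realized} if there are a compactifiable DG-quiver $B$ with the same objects and a DG-functor $B\to\Gamma$ that sends objects to their types and identifies $H^0(B)$ with $D$.

It is enough to ask that $H^0(B)$ has image $D$. Indeed, the kernel is then an ideal of finite codimension in a finitely generated algebra, so it is finitely generated. It can be killed by arrows of degree $-1$, and the functor to $\Gamma$ extends to these arrows.

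\emph{Step 1: constructible configurations are realized.} Step (I) is operation $(a)$. For step (II) put $P_0=P$ and $Q_0=Q$. Let the components of $p\colon Q^{\oplus a}\to P$ lift a basis of $\{y\mid xy\in D\}$, and let those of $q\colon Q\to P^{\oplus b}$ lift a basis of $\{y\mid yx\in D\}$. Then \eqref{eq:span} holds. Let $f_1,f_2$ be lifts to $B$ of $xp$ and $qx$, and apply operation $(d)$. The functor to $\Gamma$ extends, because the relations $xp=f_1$ and $qx=f_2$ hold in $H$.

\emph{Step 2: removing the extra vertices.} Realize the configuration of Proposition~\ref{prop:config}. Let $c\ne o_i$ be an object of type $i$. The morphism $1\colon o_i\to c$ satisfies the hypothesis of (II), since $D(o_i,o_i)=H(i,i)$. Step 1 adds it as an arrow $t$, which we send to $1\in\Gamma$. Operation $(c)$ applies to $t$, and the functor to $\Gamma$ descends to the contracted quiver. Repeating this, we obtain a compactifiable $B$ with vertex set $I$ and a functor $B\to\Gamma$ that is surjective on $H^0$.

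\emph{Step 3: the remaining arrows.} The mapping cylinder of $B\to\Gamma$ is a DG-quiver quasi-isomorphic to $\Gamma$. It is obtained from $B$ by adding the arrows of $\Gamma$, and one arrow of degree $\deg b-1$ for each arrow $b$ of $B$. For each arrow $\gamma$ of $\Gamma$ of degree zero, write $\gamma-b_\gamma=dw_\gamma$ in the cylinder, with $b_\gamma\in B$. Add a cancelling pair of arrows $u_\gamma,v_\gamma$ with
\[
du_\gamma=\gamma-b_\gamma,\qquad dv_\gamma=u_\gamma-w_\gamma.
\]
The subquiver generated by $B$ and all $\gamma,u_\gamma$ is quasi-isomorphic to $B$. All the other arrows have negative degree, and we add them by operation $(b)$ in order of decreasing degree. Hence $\Gamma$ is compactifiable.

Finally, apply Lemma~\ref{lem:tilting} to the inclusion $\Ker\lambda\subset\cL$. Replace $\cL$ by the gluing $\langle\cC,\cL\rangle$ along the embedding $\cL\subset\cC$, and compose $\lambda$ with the quotient by $\cC$. The new kernel is $\langle\cC,\Ker\lambda\rangle$, which has a tilting object. \qed

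\section{The obstruction in negative K-theory}\label{sec:comparison}

In this section $X$ is a projective variety with isolated quotient singularities, and $p\colon\cX\to X$ is its canonical stack. The category $\cT=\Db(\cX)$ is smooth and proper \cite{BLS}. We describe its quotient by $\Dp(X)$ and compare it with the construction of Section~\ref{sec:local}.

\subsection{The DG-quiver of the singular points}

A singular point $x\in X$ is \'etale locally isomorphic to $V/G_x$, where the finite group $G_x$ acts freely on $V\setminus\{0\}$. Let $I$ be the set of pairs $(x,\chi)$, where $\chi$ is a nontrivial irreducible representation of $G_x$.

\begin{proposition}\label{prop:gamma}
There is a localization $\pi\colon\cT\to\cQ=\Dp(\Gamma)$ with kernel $\Dp(X)$. Here $\Gamma$ is a DG-quiver with vertex set $I$ that depends only on the types of the singular points and satisfies the hypotheses of Theorem~\textup{\ref{thm:local}}. It has an additional grading, by weights, in which all arrows are positive.
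\end{proposition}

\begin{proof}
The functor $p^*$ is fully faithful on unbounded derived categories of quasicoherent sheaves. By \cite{Ne}, the idempotent completion of $\cT/\Dp(X)$ is the category of compact objects of $\Ker p_*$. Objects of $\Ker p_*$ are supported over the singular points. So $\Ker p_*$ is a product of categories, each determined by an \'etale neighborhood of one point. We may therefore compute on $[V/G]$.

Put $S=\operatorname{Sym}V^\vee$ and $R=S\rtimes G$, and let $e\in\Bbbk[G]$ be the averaging idempotent. We need the quotient of $\Dp(R)$ by the projective module $eR$. The algebra $S$ has a $G$-equivariant free resolution with generators $\Lambda^iV^\vee$, $i\ge1$, of degree $1-i$ and weight $i$. So $R$ is Morita equivalent to a DG-quiver whose vertices are the irreducible representations of $G$. The quotient is given by the DG-quiver $\Gamma_x$ obtained by deleting the trivial representation. We let $\Gamma$ be the disjoint union of the $\Gamma_x$.

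The algebra $H^0(\Gamma_x)$ is generated in weights $0$ and $1$, and it is graded Morita equivalent to $R/ReR$. The latter is a finite $S$-module supported at the origin, so it is finite-dimensional. For $g\ne1$ the operator $1-g$ is invertible on $V^\vee$, and $[v,fg]=(v-g(v))fg$ for $v\in V^\vee$ and $f\in S$. Hence $S_{>0}\,g\subset[R,R]$. For $f\in S_{>0}$ it follows that $f\equiv|G|\,fe$ modulo commutators. Thus $R_{>0}\subset[R,R]+ReR$. By Morita invariance of $\HH_0$, this gives \eqref{eq:H}.
\end{proof}

We have $\rK_{-1}(\cT)=0$ by \cite{Sch}. The localization sequence therefore gives
\begin{equation}\label{eq:kminus}
\rK_{-1}(X)=\Coker\big(\rK_0(\cX)\to\rK_0(\cQ)=\Z^I\big).
\end{equation}
The map sends a vector bundle to the multiplicities of the nontrivial representations in its fibers at the stacky points.

\subsection{The class of the quotient functor}

We write $[\cA,\cB]=\cA\otimes\cB^\op$ for the category of perfect bimodules $M(a,b)$, contravariant in $a$ and covariant in $b$. Functors act on either argument by induction. Since $\cT$ is smooth, the bimodule $\Delta_\pi(q,t)=\RHom(q,\pi t)$ is perfect: it is induced from the diagonal bimodule of $\cT$.

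\begin{lemma}\label{lem:kunneth}
If $H^{>0}(X,\cO_X)=0$, the class of $\Delta_\pi$ in $\rK_0[\cQ,\cT]$ lies in the image of $\rK_0(\cQ)\otimes\rK_0(\cT)$.
\end{lemma}

This is obvious when $\cT$ is exceptional, so the proof is not needed for Theorem~\ref{thm:geometric}.

\begin{proof}
The weight zero part $\Bbbk^I$ is a retract of $\Gamma$. Denote by a tilde the complementary summand in an invariant of $\Gamma\otimes\cT^\op$. We have to show that the component of $[\Delta_\pi]$ in $\widetilde\rK_0$ vanishes.

Goodwillie's theorem identifies relative K-theory with relative cyclic homology, shifted by one, for a map of connective DG-algebras over $\mathbb Q$ that is surjective on $H^0$ with nilpotent kernel (\cite{G2}; see \cite{Ra} for this form). Over an affine open $U\subset X$, a sum of tensor powers of the tangent bundle is a projective generator on $\cX_U$. So $\Db(\cX_U)$ is the perfect category of an ordinary algebra, and the theorem applies to its tensor product with $\Gamma\to\Bbbk^I$. By Mayer--Vietoris we get $\widetilde\rK_0\cong\widetilde\HC_{-1}$. Under this isomorphism the Dennis trace is Connes' operator $\widetilde\HC_{-1}\to\widetilde\HH_0$. This operator is injective, because the periodicity operator vanishes in positive weights \cite{G1}.

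The trace of $\Delta_\pi$ is obtained by applying $\pi_*\otimes\mathrm{id}$ to the trace of the diagonal of $\cT$. So it suffices to show that $\pi_*\colon\HH_j(\cT)\to\HH_j(\Gamma)$ lands in weight zero. For $j<0$ the target vanishes. For $j=0$ it has weight zero by \eqref{eq:H}.

Let $j>0$. The groups $\HH_j(\cX_U)$, for affine $U$, form a sheaf on $X$ that is compatible with \'etale base change. By \cite{Lo},
\[
\HH_j(S\rtimes G)=\Big(\bigoplus_{g\in G}\Omega^j(V^g)\Big)^G=\Omega^j(V)^G,
\]
so this is the sheaf of reflexive $j$-forms. By Hodge symmetry for quotient singularities \cite{St}, its space of global sections has dimension $h^j(\cO_X)=0$. Hence $\HH_j(\cT)\to\HH_j(\cX_U)$ is zero. Since $\pi$ factors through the restriction to an affine $U$ containing the singular points, $\pi_*$ vanishes on $\HH_j(\cT)$.
\end{proof}

\subsection{Comparison of two localizations}

Let $\lambda\colon\cL\to\cQ$ be given by Theorem~\ref{thm:local}, and put $\cK=\Ker\pi$.

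\begin{proposition}\label{prop:schanuel}
Assume that $\rK_0(\cT)\to\rK_0(\cQ)$ is surjective and that $[\Delta_\pi]$ comes from $\rK_0(\cQ)\otimes\rK_0(\cT)$. Then there is a proper category
\[
\cA=\langle\Ker\pi,\cL\rangle=\langle\cT,\Ker\lambda\rangle.
\]
\end{proposition}

\begin{proof}
Let $\Delta_\lambda\in[\cL,\cQ]$ be the bimodule $\RHom(\lambda l,q)$. Both $\Delta_\lambda$ and $\Delta_\pi$ are restrictions of the diagonal $\Delta_\cQ$. Restriction along a localization is fully faithful, so $\lambda\Delta_\lambda\cong\Delta_\cQ\cong\pi\Delta_\pi$. We construct $M\in[\cL,\cT]$ with
\begin{equation}\label{eq:M}
\pi M\cong\Delta_\lambda,\qquad\lambda M\cong\Delta_\pi.
\end{equation}

\emph{Step 1.} Since $\cL$ is exceptional, $\rK_0[\cL,\cB]=\rK_0(\cL)\otimes\rK_0(\cB)$ for every $\cB$. So $[\cL,\cT]\to[\cL,\cQ]$ is essentially surjective. Choose $M_0$ with $\pi M_0\cong\Delta_\lambda$. The isomorphism $\pi\lambda M_0\cong\Delta_\cQ$ is adjoint to a map $\lambda M_0\to\Delta_\pi$. Its fiber $C$ is killed by $\pi$, so $C\in[\cQ,\cK]$.

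\emph{Step 2.} We show that $C$ lifts to $[\cL,\cK]$. The functor $\lambda$ maps the first of the following exact rows to the second:
\[
\begin{array}{ccccccc}
\rK_1[\cL,\cQ]&\to&\rK_0[\cL,\cK]&\to&\rK_0[\cL,\cT]&\to&\rK_0[\cL,\cQ]\\
\downarrow&&\downarrow&&\downarrow&&\downarrow\\
\rK_1[\cQ,\cQ]&\to&\rK_0[\cQ,\cK]&\to&\rK_0[\cQ,\cT]&\to&\rK_0[\cQ,\cQ].
\end{array}
\]
The class $[C]=[\lambda M_0]-[\Delta_\pi]$ in $\rK_0[\cQ,\cT]$ comes from some $\gamma\in\rK_0(\cQ)\otimes\rK_0(\cT)$. We have $\rK_0[\cQ,\cQ]=\rK_0(H\otimes H^\op)=\rK_0(\cQ)\otimes\rK_0(\cQ)$, so $(1\otimes\pi)\gamma=0$. Apply a section of $\rK_0(\cL)\to\rK_0(\cQ)=\Z^I$ to the first factor of $\gamma$. This gives a lift to $\rK_0[\cL,\cT]$ that is killed by $\pi$, and so comes from $\rK_0[\cL,\cK]$.

It remains to see that the left vertical map is surjective. By Lemma~\ref{lem:lift}, $\Gamma$ lifts to a presilting object of $\cL$ whose endomorphism algebra $H'$ surjects onto $H$. The map $\rK_1(H'\otimes H^\op)\to\rK_1(H\otimes H^\op)=\rK_1[\cQ,\cQ]$ factors through $\rK_1[\cL,\cQ]$. It is onto, because invertible matrices lift along surjections of finite-dimensional algebras. Thus $[C]$ lifts to $\rK_0[\cL,\cK]$, and $C\cong\lambda C_1$ with $C_1\in[\cL,\cK]$.

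\emph{Step 3.} Represent the map $C\to\lambda M_0$ by a fraction $C_1\to M_0'\leftarrow M_0$, where the second arrow has cone $N\in[\Ker\lambda,\cT]$. The restriction of $N$ along $\cK\subset\cT$ is a filtered colimit of objects of $[\Ker\lambda,\cK]$, as one checks on external products. Since $C_1$ is compact, the map $C_1\to N$ factors through some $N'\in[\Ker\lambda,\cK]$. Replace $C_1$ by the fiber of $C_1\to N'$. Then $C\to\lambda M_0$ lifts to a map $C_1\to M_0$. Its cone $M$ satisfies \eqref{eq:M}.

\emph{Step 4.} Let $\cG=\langle\cL,\cT\rangle$ be glued along $M$. It is proper. An isomorphism $\lambda\pi M\cong\Delta_\cQ$ is adjoint to a map $M(l,t)\to\RHom(\lambda l,\pi t)$. This map defines a functor $\Theta\colon\cG\to\cQ$ extending $\lambda$ and $\pi$. Its partial adjoints $\pi M\to\Delta_\lambda$ and $\lambda M\to\Delta_\pi$ are units of the adjunctions between induction and restriction. By \eqref{eq:M} their sources are restricted from $[\cQ,\cQ]$, so both are isomorphisms.

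For $l\in\cL$ the module $M(l,-)$ is perfect, so it is represented by a morphism $l\to Fl$ in $\cG$ with $Fl\in\cT$. The fibers of these morphisms form the subcategory ${}^\perp\cT\simeq\cL$. The first isomorphism says that $\Theta$ inverts $l\to Fl$, so ${}^\perp\cT\subset\Ker\Theta$. In the same way the second one says that $\cL^\perp\simeq\cT$ lies in $\Ker\Theta$. Intersecting the decompositions $\cG=\langle\cT,{}^\perp\cT\rangle=\langle\cL^\perp,\cL\rangle$ with $\cA=\Ker\Theta$ proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:categorical}}]
Let $A$ be the algebra given by Theorem~\ref{thm:local} for the DG-quiver of Proposition~\ref{prop:gamma}. If $\rK_{-1}(X)=0$, then \eqref{eq:kminus}, Lemma~\ref{lem:kunneth} and Proposition~\ref{prop:schanuel} give \eqref{eq:two}. Conversely, $\rK_{-1}$ is additive for semiorthogonal decompositions, and it vanishes for $\Db(\cX)$ and for finite-dimensional algebras.
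\end{proof}

\section{Realization on projective bundles}\label{sec:bundles}

In this section the singularities of $X$ are arbitrary. The main result is the following.

\begin{theorem}\label{thm:realization}
Let $X$ be a projective variety with $H^\bullet(X,\cO_X)=\Bbbk$. Assume that some proper category $\cA=\langle\Dp(X),E_1,\dots,E_N\rangle$, with exceptional objects $E_i$, has a silting object. Then there are a finite-dimensional algebra $A'$ and a stabilization $X'$ of $X$ with semiorthogonal decompositions
\[
\Dp(X')=\langle\Dp(A_1),\dots,\Dp(A_l)\rangle,\qquad
\Db(X')=\langle\Db(A_1),\dots,\Db(A_l)\rangle,
\]
where each $A_i$ is $A'$ or $\Bbbk$.
\end{theorem}

Write $\Dp(X)=\langle\cO^\perp,\cO\rangle=\langle\cO,{}^\perp\cO\rangle$ and put $\cB=\cO^\perp$. Let $q\colon\Dp(X)\to\cB$ be the left adjoint of the inclusion. It restricts to an equivalence ${}^\perp\cO\simeq\cB$, and
\begin{equation}\label{eq:q}
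\RHom(F,G)=\RHom(qF,qG)\qquad\text{if }F\in{}^\perp\cO\text{ or }G\in\cO^\perp.
\end{equation}

\subsection{Gluing along perfect complexes}

\begin{lemma}\label{lem:perfect}
There is a functor $\varphi\colon\cE\to\cB$, with $\cE$ exceptional, such that $\Cyl(\varphi)$ has a silting object.
\end{lemma}

\begin{proof}
Put $\cE=\langle\cO,E_1,\dots,E_N\rangle$, and let $M$ be the gluing bimodule of $\cA=\langle\cB,\cE\rangle$. Modules over $\Dp(X)$ whose values have finite-dimensional cohomology are the same as objects of $\Db(X)$ \cite[Appendix~A]{BV}. So $M(qF,e)=\RHom(F,\psi e)$ for a functor $\psi\colon\cE\to\Db(X)$.

Write $\cE=\Dp(\Lambda)$ with $\Lambda$ connective and proper. Then $\psi$ is a complex of $\Lambda\otimes\cO_X$-modules with bounded coherent cohomology. Its top cohomology sheaf can be killed by a map from a shifted finite sum of modules $\Lambda\otimes\cO_X(-a)$ with $a\gg0$. Repeating this, we obtain functors $\psi_s\colon\cE\to\Dp(X)$ and maps $\psi_s\to\psi$ whose fibers on $\Lambda$ lie in degrees $\le-s$.

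Put $\varphi=q\psi_s$ and $M_s(b,e)=\RHom(b,\varphi e)$. Applying \eqref{eq:q} with $F\in{}^\perp\cO$, we get a map of bimodules $M_s\to M$. For fixed $b$ and $e$ its fiber lies in degrees $\le c-s$, with $c$ independent of $s$. This map defines a functor $\Psi\colon\Cyl(\varphi)\to\cA$, which is the identity on both components and is therefore conservative. The fiber of $\RHom(u,v)\to\RHom(\Psi u,\Psi v)$ is the fiber of $M_s\to M$ on the $\cB$-component of $u$ and the $\cE$-component of $v$.

Let $P\in\cA$ be silting. It is the cone of a morphism from an object of $\cB$ to an object of $\cE$. So for $s\gg0$ it lifts to an object $P'$, and $P'$ is presilting.

Let $G$ be the sum of generators of $\cB$ and $\cE$. In $\cA$ it is a retract of an object obtained from shifts of $P$ by finitely many cones. These finitely many objects and morphisms do not depend on $s$. So for $s\gg0$ we can lift the successive cones, and then the two maps of the retraction. The composition of the two lifts is an automorphism of $G$, since $\Psi$ is conservative. Hence $P'$ generates $\Cyl(\varphi)$.
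\end{proof}

Next we approximate $\Dp(X)$ by a finite directed category of line bundles, in the spirit of \cite{CFK}.

\begin{lemma}\label{lem:cyl}
There is a functor $\varphi\colon\cE\to\cB$, with $\cE$ exceptional, such that $\Cyl(\varphi)\simeq\Dp(A')$ for a finite-dimensional algebra $A'$.
\end{lemma}

\begin{proof}
Start with $\varphi$ as in Lemma~\ref{lem:perfect} and a silting object $P=(e,b,\alpha)$. Put $F_0=\Fib(\alpha)$, so that
\begin{equation}\label{eq:endP}
\REnd(P)=\Fib\big(\REnd(e)\to\RHom(F_0,b)\big).
\end{equation}
Choose sufficiently negative line bundles $L_1,\dots,L_k$ on $X$ one after another, and put
\[
F_i=\Cone\big(\RHom(L_i,F_{i-1})\otimes L_i\to F_{i-1}\big).
\]
By Serre's theorems each step lowers the degree of the top cohomology sheaf. So we can take $k$ with $\RHom(F_k,b)$ coconnective.

Let $\cC_0=\langle C_k,\dots,C_1\rangle$ be the exceptional category with $\RHom(C_j,C_i)=\RHom(L_j,L_i)$ for $j>i$. Let $\iota\colon\cC_0\to\Dp(X)$ be the functor $C_i\mapsto L_i$, and let $\Phi_0$ be its right adjoint.

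We claim that the cone of $\iota\Phi_0F_0\to F_0$ is $F_k$. Suppose that we have $G_i\in\langle C_i,\dots,C_1\rangle$ and a map $G_i\to\Phi_0F_0$ whose cone $N_i$ is right orthogonal to $C_1,\dots,C_i$, and whose adjoint has cone $F_i$. For $i=0$ take $G_0=0$. We have $\RHom(C_{i+1},G_i)=\RHom(L_{i+1},\iota G_i)$, and hence $\RHom(C_{i+1},N_i)=\RHom(L_{i+1},F_i)$. Extending $G_i$ by $\RHom(C_{i+1},N_i)\otimes C_{i+1}$ therefore gives $G_{i+1}$ with the same properties. At the end $N_k=0$, which proves the claim.

The functor $\Phi_0$ induces $\Phi\colon\Cyl(\varphi)\to\Cyl(\Phi_0\varphi)$, and the target is exceptional. By \eqref{eq:endP} and the claim, the fiber of $\REnd(P)\to\REnd(\Phi P)$ is $\RHom(F_k,b)[-1]$. Lemma~\ref{lem:tilting} now gives a category $\langle\cC,\Cyl(\varphi)\rangle=\langle\cC,\cE,\cB\rangle$ with a tilting object.

For $c\in\cC$ the functor $\RHom(c,-)$ on $\cC_0\subset\cC$ is represented by some $c_0\in\cC_0$. So on $\cB$ it is represented by $q\iota c_0$. Thus the new category is the cylinder of a functor $\langle\cC,\cE\rangle\to\cB$.
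\end{proof}

\subsection{Construction of the stabilization}

Fix $\varphi$ as in Lemma~\ref{lem:cyl}, and embed $\cE$ in $\Dp(Y_0)$ by Lemma~\ref{lem:orlov}. The composition of $\varphi$ with a projection $\Dp(Y_0)\to\cE$ is given by a perfect kernel on $X\times Y_0$, because $Y_0$ is smooth and projective. Apply Lemma~\ref{lem:bundle} to this kernel. Put $Y=Y_0\times\P^d$, and regard $\cE$ as a subcategory of $\Dp(Y)$ by pullback. After shifting $\varphi$, we obtain a nonzero vector bundle $V_0$ on $X\times Y$ with
\[
\mathrm{pr}_{X*}(V_0\otimes e)\cong\varphi(e),\qquad\text{functorially in }e\in\cE.
\]

Let $y_1,\dots,y_m$ be a full exceptional collection of line bundles on $Y$. Let $\sigma\colon\tX\to X$ be the blowup of $m$ distinct smooth points, with exceptional divisors $D_1,\dots,D_m$ and relative canonical bundle $\omega_\sigma$. Let $\cN$ be generated by $\cO_{\tX}$ and the sheaves $\cO_{D_a}(-i)$ for $1\le i\le n-1$. The blowup formula gives
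\begin{equation}\label{eq:blowup}
\Dp(\tX)=\langle\cN,\sigma^*({}^\perp\cO)\rangle=\langle\sigma^*(\cO^\perp)\otimes\omega_\sigma,\cN\rangle.
\end{equation}
Mutating the sheaves $\cO_{D_a}(-1)$ through $\cO_{\tX}$, we see that the pairwise orthogonal line bundles $\cO(D_1),\dots,\cO(D_m)$ are part of a full exceptional collection of $\cN$.

On $Z=\tX\times Y$ consider the vector bundle
\[
V=\sigma^*V_0\oplus\big(L\boxtimes\cO_{\P^d}(-1)\big)
\]
of rank $r\ge2$. Every line bundle on $Z$ is an external product. So we can choose the line bundle $L$ on $\tX$ in such a way that
\begin{equation}\label{eq:det}
\det V\otimes\omega_\sigma\quad\text{is a pullback from }Y.
\end{equation}
Since $\cO_{\P^d}(-1)$ is acyclic, we still have
\begin{equation}\label{eq:V}
\mathrm{pr}_{\tX*}(V\otimes e)\cong\sigma^*\varphi(e),\qquad e\in\cE.
\end{equation}
We set $X'=\P(V)$, with projection $\rho\colon X'\to Z$. This is a stabilization of $X$.

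\subsection{Proof of Theorem~\ref{thm:realization}}

Inside $\cZ=\Dp(Z)$ consider the subcategories
\[
\cN_Y=\cN\boxtimes\Dp(Y),\qquad
\cB_0=\sigma^*(\cO^\perp)\boxtimes\Dp(Y),\qquad
\cB_j=\sigma^*({}^\perp\cO)\boxtimes\Dp(Y)\quad(j\ge1).
\]
We write $(j)$ for the pullback to $X'$ followed by the twist by $\cO(j)$. We claim that
\begin{equation}\label{eq:window}
\Dp(X')=\langle\cB_0(0),\cZ(1),\dots,\cZ(r-1),\cN_Y(r)\rangle.
\end{equation}
Semiorthogonality needs a check only for the two outer terms. We have $\rho_*\cO(-r)=(\det V)^{-1}[1-r]$, so the check follows from \eqref{eq:det} and the second decomposition in \eqref{eq:blowup}. By the Koszul complex, $\cO(r)$ and $\det V[r-1]$ agree modulo the middle terms. So the right side of \eqref{eq:window} contains $(\cN_Y\otimes\det V)(0)$. Together with $\cB_0(0)$ this generates $\cZ(0)$, again by \eqref{eq:det} and \eqref{eq:blowup}. The claim follows from the projective bundle formula.

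Substitute $\cZ=\langle\cN_Y,\cB_j\rangle$ in \eqref{eq:window} and regroup. Then $\Dp(X')$ has a semiorthogonal decomposition into the blocks
\[
\langle\cB_j(j),\cN_Y(j+1)\rangle,\qquad 0\le j\le r-1.
\]
Fix one block and omit the twists from the notation. The collection $y_1,\dots,y_m$ decomposes $\cB_j$ as $\langle\cB^1,\dots,\cB^m\rangle$. Here $\cB^a\simeq\cB$ consists of the objects $\sigma^*b\boxtimes y_a$, with $b\in\cO^\perp$ if $j=0$ and $b\in{}^\perp\cO$ otherwise.

The subcategories $\cE^a=\cO(D_a)\boxtimes(\cE\otimes y_a)$ are pairwise orthogonal. Together they are generated by a part of a full exceptional collection of $\cN_Y$. So the block has the form
\begin{equation}\label{eq:nested}
\langle\cB^1,\dots,\cB^m,\cE^m,\dots,\cE^1,\cR\rangle
\end{equation}
with $\cR$ exceptional. Using \eqref{eq:V}, the equality $\sigma_*\cO(D_a)=\cO_X$, and \eqref{eq:q}, we compute the gluing bimodule of $\cB^a$ and $\cE^a$:
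\begin{align*}
\RHom_Z\big(\sigma^*b\boxtimes y_a,\;V\otimes(\cO(D_a)\boxtimes(e\otimes y_a))\big)
&=\RHom_{\tX}\big(\sigma^*b,\;\sigma^*\varphi(e)\otimes\cO(D_a)\big)\\
&=\RHom_\cB(qb,\varphi e).
\end{align*}
Hence $\langle\cB^a,\cE^a\rangle\simeq\Cyl(\varphi)\simeq\Dp(A')$ for every $a$.

In \eqref{eq:nested} the innermost pair is adjacent. Mutate it to the right through $\cE^{m-1},\dots,\cE^1$. This replaces it by an equivalent subcategory and leaves the other pairs unchanged. The next pair is now adjacent, and we continue in the same way. We obtain a decomposition of the block into $m$ copies of $\Dp(A')$ and an exceptional collection. This gives the decomposition of $\Dp(X')$.

Finally, pass to modules whose values have finite-dimensional cohomology. This operation takes semiorthogonal decompositions to semiorthogonal decompositions, and it takes $\Dp(X')$ and $\Dp(A_i)$ to $\Db(X')$ and $\Db(A_i)$; see \cite{KS2}. \qed

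\section{Application to toric varieties and rational surfaces}\label{sec:applications}

In this section we put the results together and make the criterion explicit.

\begin{proof}[Proof of Theorem~\textup{\ref{thm:geometric}}]
The functor $p_*$ on coherent sheaves is exact and has a fully faithful left adjoint, so it is a Serre quotient. Its kernel is generated under extensions by the simple sheaves $\cO_x\otimes\chi$ with $(x,\chi)\in I$. This gives an exact sequence
\[
\Z^I\to\rK_0(\cX)\to\rG_0(X)\to0.
\]
The first map is injective. Indeed, the derived fiber of $\cO_x\otimes\chi$ at $x$ has character $\chi(g)\det(1-g^{-1}|_V)$, the determinant is nonzero for $g\ne1$, and the nontrivial irreducible characters are linearly independent on $G_x\setminus\{1\}$.

The Euler form on the lattice $\rK_0(\cX)$ is unimodular, and it identifies the transpose of the first map with the map in \eqref{eq:kminus}. Hence
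\[
\rK_{-1}(X)\cong\Ext^1(\rG_0(X),\Z),
\]
in agreement with the formula of \cite{KKS} for the Brauer group of a surface. This proves that (1) and (2) are equivalent.

Assume (2). The group $H^j(X,\cO_X)$ is a summand of $\HH_{-j}(\cX)$, so it vanishes for $j>0$. Theorem~\ref{thm:categorical} gives a category $\cA$ as in \eqref{eq:two}. By its second decomposition, $\cA$ has a silting object. So Theorem~\ref{thm:realization} gives (3).

Assume (3). Then $\rG_0(X')$ is free. Pullback and pushforward exhibit $\rG_0(X)$ as a direct summand of $\rG_0(X')$, which gives (1).
\end{proof}

For cyclic groups the obstruction can be read off from Weil divisors.

\begin{lemma}\label{lem:cyclic}
If all the groups $G_x$ are cyclic, then $\rK_{-1}(X)=0$ if and only if the map
\begin{equation}\label{eq:cl}
\Cl(X)\to\bigoplus_x\Cl(\widehat\cO_{X,x})
\end{equation}
is surjective.
\end{lemma}

\begin{proof}
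The map \eqref{eq:cl} sends a line bundle on $\cX$ to the characters of its fibers at the stacky points. If it is surjective, every basis vector of $\Z^I$ in \eqref{eq:kminus} is the image of a line bundle. The converse follows by taking determinants.
\end{proof}

The canonical stack of a projective simplicial toric variety has a full exceptional collection \cite{Ka1}. We obtain the following stable form, in all dimensions, of the criterion of \cite{KKS} for toric surfaces.

\begin{corollary}
A projective simplicial toric variety with isolated singularities has a stabilization with a decomposition \eqref{eq:main} if and only if \eqref{eq:cl} is surjective.
\end{corollary}

\begin{example}
For $\P(w_0,\dots,w_n)$ with pairwise coprime weights, \eqref{eq:cl} is the map $\Z\to\bigoplus\Z/w_i$, which is surjective. For the quotient of $\P^3$ by $\boldsymbol\mu_5$ acting with weights $(0,1,2,3)$, it is a map $\Z\oplus\Z/5\to(\Z/5)^4$. So no stabilization of this quotient has a decomposition \eqref{eq:main}.
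\end{example}

For a surface with quotient singularities, $\Db(\cX)$ is glued from the derived category of the minimal resolution and an exceptional collection \cite{IU}. So $\cX$ has a full exceptional collection when the surface is rational. In that case $\rG_0(X)$ is torsion-free exactly when $\Br(X)=0$ \cite{KKS}.

\begin{corollary}
A rational projective surface with quotient singularities has a stabilization with a decomposition \eqref{eq:main} if and only if its Brauer group is trivial.
\end{corollary}

\begin{example}
The del Pezzo surfaces of degrees $4,3,2,1$ with a singular point of type $D_5,E_6,E_7,E_8$, respectively, have class group $\Z$. So their Brauer groups vanish \cite{KKS}, and each of them has a stabilization with a decomposition \eqref{eq:main}.
\end{example}

\begin{example}
A general hypersurface of degree $5$ in $\P(1,1,1,1,2)$ is a Fano threefold with one singular point, of type $\frac12(1,1,1)$. The class of $\cO(1)$ generates the local class group. By Lemma~\ref{lem:cyclic} and Theorem~\ref{thm:categorical} this threefold admits \eqref{eq:two}.
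\end{example}

\end{document}
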